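\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Stability of Convolution Roots in the Kolmogorov Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given two arbitrary probability laws on the real line whose $n$-fold convolutions are within Kolmogorov distance $\eps$, we determine up to absolute constants how far apart their $m$-fold convolutions can be. Unless $n$ divides $m$, the answer is
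\[
\min\Big\{1,\ \frac{m\eps}{n}+\frac1{\sqrt m}+\sqrt{\frac{n}{m\log(1/\eps)}}\Big\}.
\]
Nothing is assumed about moments, tightness or zeros of the characteristic functions. We also obtain a necessary and sufficient condition for two sequences of i.i.d.\ sums to merge in the uniform metric, and we show that the L\'evy measure of a compound Poisson law is a Lipschitz function of the law, with a constant exponential in the intensity. The proofs combine an inequality for nearly integer-valued Fourier transforms with a bound for the Kolmogorov norm of a convolution square.

\medskip
\noindent\textit{MSC 2020 subject classification}: Primary: 60E15; Secondary: 60E07, 60G50, 42A38.

\noindent\textit{Key words and phrases: convolution root, uniform metric, merging of distributions, infinite divisibility, distinguished logarithm, idempotent measure.}
\end{abstract}

\section{Introduction}

In the classical theory of summation the law of a sum governs the laws of its partial sums. Write $F^n$ for the $n$-fold convolution of a law $F$. If $F_n^n$ converges weakly to $P$, then $P$ is infinitely divisible and $F_n^{[nt]}$ converges to the convolution power $P^t$ for every $t>0$; see Gnedenko and Kolmogorov (1954) and Skorokhod (1957). This argument needs a limit law. Kolmogorov's uniform limit theorems showed that much of the theory survives without one, as inequalities in the distance
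\[
\rho(F,G)=\sup_x\big|F((-\infty,x])-G((-\infty,x])\big|
\]
that hold for all distributions. The monograph of Arak and Zaitsev (1988) gives an account of these results.

Here we study the passage from a sum to its partial sums in this distribution-free form: if all we know is that $\rho(F^n,G^n)\le\eps$, how large can $\rho(F^m,G^m)$ be? For multiples of $n$ the bound $m\eps/n$ is immediate. Any other $m$ involves taking a convolution root, and such roots need not be unique, so even $\eps=0$ does not force $F^m=G^m$. We determine the worst case for all $m$, $n$ and $\eps$ up to absolute constants. For instance, if $n$ is even and $F^n=G^n$, then $\rho(F^{n/2},G^{n/2})\le Cn^{-1/2}$. If two infinitely divisible laws are within $\eps$, then their infinitely divisible square roots are within $C(\log(1/\eps))^{-1/2}$. Neither bound can be improved.

\medskip

The reconstruction of the law of the summands from the law of their sum was studied by Prokhorov and Ushakov (2002). They give conditions for uniqueness and stability when the number of summands is fixed, and stability estimates for certain random sums. Belomestny (2002) gives further examples of non-uniqueness, and Belomestny, Morozova and Panov (2024) treat the statistical problem and discuss why a fixed number of summands is the difficult case. Because of non-uniqueness, results that recover $F$ itself have to restrict the class of laws. We keep all laws and ask which convolution powers can be recovered. We are not aware of an earlier bound, even a qualitative one, that is uniform over all $F$ and $G$.

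The opposite direction, from the summands to the sums, is well developed; see Zolotarev (1965). Conditions for two sequences of sums to merge without having limits belong to the non-classical theory of Zolotarev and Rotar. As Davydov and Rotar (2007) explain, the termwise conditions of that theory characterise weak merging of \emph{all} partial sums. They are necessary for merging of the full sums in the normal and Poisson cases, but not in general. For i.i.d.\ summands and the uniform metric we give a condition that is necessary and sufficient for the full sums.

A third related problem is the recovery of the L\'evy measure of a compound Poisson law. Buchmann and Gr\"ubel (2003) treat positive jumps in an exponentially weighted supremum norm, where the weight can be dropped for intensities below $\log 2$. Coca (2018) proves central limit theorems in the unweighted norm under a logarithmic moment condition and regularity assumptions on the jump law. We show that the inverse map itself is Lipschitz in the unweighted norm on all jump laws of bounded intensity.

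\medskip

The main difficulty can be described as follows. On a suitable frequency band the ratio of the characteristic functions of $F^n$ and $G^n$ has the form $e^{\hat H}$ for a finite measure $H$. We know that $e^H-\delta_0$ is small and need to show that $H$ is small. If $e^{\hat H}$ were uniformly close to one, continuity would keep $\hat H$ near zero. The Kolmogorov distance, however, only controls $e^{\hat H}-1$ on average. Hence $\hat H$ might pass from $0$ to $2\pi i$ on a set of frequencies too short to be seen. Example~3 below shows that this does occur. We prove that it can only occur when the total variation of $H$ is at least of order $\log(1/\eps)$.

This gives small averages of $|\hat H|^2$ at every frequency scale, and a second problem appears. Esseen's smoothing inequality adds up the contributions of all scales, and without moment assumptions their number is unbounded. We show that for the fourth convolution power of $H$ the \emph{largest} single contribution already controls the Kolmogorov norm. An algebraic identity then leads back to $H$.

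Section~\ref{SecMain} introduces the notation and states the results. Section~\ref{SecDisc} interprets them, constructs the examples that give all lower bounds, and mentions some extensions. The upper bounds are proved in Section~\ref{SecProof}.

\section{The Setting and Main Results}\label{SecMain}

Let $\M$ be the Banach algebra of finite complex Borel measures on $\R$ with the total variation norm $\norm\mu$. Products, powers and power series of measures are taken with respect to convolution. We write $\hat\mu(u)=\int e^{iux}\mu(dx)$ and
\[
\norm\mu_K=\sup_x\big|\mu((-\infty,x])\big|,
\]
so that $\rho(F,G)=\norm{F-G}_K$. We constantly use the inequality
\begin{equation}\label{EqModule}
\norm{\mu\nu}_K\le\norm\mu_K\norm\nu .
\end{equation}
The letters $C,c$ denote positive absolute constants that may change from line to line. The notation $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$.

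For integers $m,n\ge1$ the quantity of interest is
\[
\omega_{m,n}(\eps)=\sup\big\{\rho(F^m,G^m):\ \rho(F^n,G^n)\le\eps\big\},
\]
where $F$ and $G$ range over all probability laws on $\R$.

\begin{theorem}\label{ThmMain}
Let $m,n\ge1$, $t=m/n$ and $0\le\eps\le1/2$. If $t$ is not an integer, then
\begin{equation}\label{EqMain}
\omega_{m,n}(\eps)\sim\min\Big\{1,\ t\eps+\frac1{\sqrt m}+\frac1{\sqrt{t\log(1/\eps)}}\Big\},
\end{equation}
the last term being zero for $\eps=0$. If $t$ is an integer, then $\omega_{m,n}(\eps)\sim\min\{1,t\eps\}$.
\end{theorem}

For an infinitely divisible law $P$, let $(P^t)_{t>0}$ be its convolution semigroup.

\begin{corollary}\label{CorID}
For every non-integer $t>0$ and $0<\eps\le1/2$,
\[
\sup\big\{\rho(P^t,Q^t):\ P,Q\text{ infinitely divisible},\ \rho(P,Q)\le\eps\big\}
\sim\min\Big\{1,\ t\eps+\frac1{\sqrt{t\log(1/\eps)}}\Big\}.
\]
\end{corollary}

Our second result describes closeness of $F^n$ and $G^n$ directly in terms of $F$ and $G$. Define
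\[
D_F(\tau)=\iint\min\Big\{1,\frac{(x-y)^2}{\tau^2}\Big\}F(dx)F(dy),\qquad D=\max\{D_F,D_G\}.
\]
The function $D$ is continuous and non-increasing on $(0,\infty)$ and vanishes at infinity. For $p>0$ put
\[
\tau(p)=\inf\{\tau>0:\ D(\tau)\le p\}\in[0,\infty).
\]
Let $J_\tau$ be the Fej\'er law, with $\hat J_\tau(u)=(1-\tau|u|)_+$, and let $U_\tau=J_\tau^4$. In particular $U_0=\delta_0$. We compare the summands through
\[
\Delta_n(F,G;\lambda)=n\,\norm{U_{\tau(\lambda/n)}(F-G)}_K .
\]

\begin{theorem}\label{ThmMerge}
There are absolute constants $C,c>0$ such that for all laws $F,G$ and all $1\le\lambda\le cn$, with $\eps=\rho(F^n,G^n)$,
\begin{enumerate}
\item[(a)] $\eps\le2\Delta_n(F,G;\lambda)+C\lambda^{-1/2}$;
\item[(b)] $\Delta_n(F,G;\lambda)\le e^{C\lambda}\sqrt\eps$ whenever $\eps\le e^{-C\lambda}$.
\end{enumerate}
Consequently, for arbitrary sequences of laws $F_n,G_n$, we have $\rho(F_n^n,G_n^n)\to0$ if and only if $\Delta_n(F_n,G_n;\lambda)\to0$ for every $\lambda\ge1$.
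\end{theorem}

Part (a) follows from standard arguments; the new statement is (b). For compound Poisson laws no smoothing is needed and the dependence on $\eps$ is linear. For a finite positive measure $\nu$ on $\R\setminus\{0\}$ write $e(\nu)=\exp(\nu-\nu(\R)\delta_0)$, and let $N_\nu(x)=\nu((-\infty,x])$ for $x<0$ and $N_\nu(x)=\nu((x,\infty))$ for $x\ge0$.

\begin{theorem}\label{ThmLip}
Let $M\ge1$ and let $H\in\M$ satisfy $H(\R)=0$ and $\norm H\le M$. Then
\[
\norm H_K\le e^{CM}\norm{e^H-\delta_0}_K .
\]
In particular, if $\nu$ and $\nu'$ have mass at most $\lambda$, where $\lambda\ge1$, then
\begin{equation}\label{EqLip}
\sup_x|N_\nu(x)-N_{\nu'}(x)|\le e^{C\lambda}\rho\big(e(\nu),e(\nu')\big).
\end{equation}
\end{theorem}

\section{Discussion}\label{SecDisc}

\subsection{The form of the bounds}

The three terms in \eqref{EqMain} have different origins. The first is the accumulation of the initial error, and it matters only for $m>n$. The second measures the non-uniqueness of roots. It disappears in Corollary~\ref{CorID}, where the root is chosen canonically. The third is the cost of identifying the branch of the logarithm. For $m<n$ the theorem says that the law of $m$ summands is asymptotically determined by the law of $n$ summands exactly when $m\to\infty$ and $m\log(1/\eps)/n\to\infty$.

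Theorem~\ref{ThmMerge} plays the role of Gnedenko's convergence criterion. That criterion tests the measures $n(F_n-\delta_0)$ against fixed smooth functions, after the summands have been centred and normalised. Here $n(F_n-G_n)$ is tested against all translates of a smooth step, at a scale $\tau(\lambda/n)$ chosen by the laws themselves. For different $\lambda$ these scales need not be comparable, as happens for slowly varying tails. The smoothing cannot be omitted, as one sees by comparing a symmetric Bernoulli law with a normal law.

\subsection{Examples}

We use two elementary facts. First, suppose that $P$ is carried by $\Z$ and has variance $\sigma^2$, while $Q$ is carried by $t+\Z$ with $t\notin\Z$. By Chebyshev's inequality $P$ has an atom of mass at least $3/(4(4\sigma+1))$, and $Q$ does not charge this point. Hence
\begin{equation}\label{EqAtom}
\rho(P,Q)\gtrsim(1+\sigma)^{-1}.
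\end{equation}
Second, if $P,Q$ are carried by $\Z$ and have finite means, then the partial sums of $P-Q$ are the Fourier coefficients of $(\hat P-\hat Q)/(1-e^{iu})$. This gives Tsaregradskii's inequality
\begin{equation}\label{EqTsar}
\rho(P,Q)\le\frac14\int_{-\pi}^\pi\frac{|\hat P(u)-\hat Q(u)|}{|u|}\,du .
\end{equation}

\begin{description}
\item[Example 1: Accumulation of errors.]
Let $P=\delta_0$ and let $Q$ be Poisson with mean $-\log(1-\eps)$. Then $\rho(P,Q)=\eps$ and $\rho(P^t,Q^t)=1-(1-\eps)^t\gtrsim\min\{1,t\eps\}$.

\item[Example 2: Distinct roots.]
This is a variant of the classical constructions by periodisation, see Feller (1971), Section XIX.5. Let $h$ be the probability density proportional to $(\sin(x/4)/x)^4$, so that $\hat h$ is supported in $[-1,1]$. Put $F_\theta=\sum_{j\in\Z}h(j+\theta)\delta_{j+\theta}$. Poisson summation gives
\[
\hat F_\theta(u)=\sum_{k\in\Z}\hat h(u+2\pi k)e^{-2\pi ik\theta}.
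\]
Thus $F_\theta$ is a probability law. The terms have disjoint supports, so $F_0^n=F_{1/n}^n$. The law $F_0^m$ is carried by $\Z$ and has variance $\lesssim m$, whereas $F_{1/n}^m$ is carried by $m/n+\Z$. By \eqref{EqAtom}, $\rho(F_0^m,F_{1/n}^m)\gtrsim m^{-1/2}$ unless $n$ divides $m$.

\item[Example 3: A drift imitated by jumps.]
Let $L\ge1$ be an integer, $s=s(u)=\sin^2(u/2)$ and $c_L=4^L/\binom{2L}{L}\le2\sqrt L$. Consider the central difference weights
\[
S=\sum_{1\le|k|\le L}\frac{(-1)^{k+1}}{k}\,\frac{\binom{2L}{L+k}}{\binom{2L}{L}}\,\delta_k .
\]
Since $s^L=4^{-L}\sum_k(-1)^k\binom{2L}{L+k}e^{iku}$, we have $\hat S(0)=0$ and $\hat S'(u)=i(1-c_Ls^L)$. Therefore $|\hat S(u)-iu|\le c_L|u|s^L$ for $|u|\le\pi$. Moreover $\int x^2|S|(dx)\le c_L\sqrt{L/2}\le2L$, by the formula for the binomial variance.

Let $S^\pm$ be the positive and negative parts of $S$, and put
\[
\nu_\pm=L(\delta_1+\delta_{-1})+S^\pm,\qquad P=e(\nu_+),\qquad Q=\delta_1\,e(\nu_-).
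\]
The exponential function is $1$-Lipschitz on the left half-plane, and $se^{-4s}\le1/(4e)$. So for $|u|\le\pi$
\[
|\hat P(u)-\hat Q(u)|\le e^{-4Ls}|\hat S(u)-iu|\le2\sqrt L\,|u|\,(4e)^{-L}.
\]
By \eqref{EqTsar}, $\rho(P,Q)\le\pi\sqrt L(4e)^{-L}\le e^{-L}$. On the other hand, $P^t$ is carried by $\Z$ and has variance at most $4tL$, while $Q^t$ is carried by $t+\Z$. Hence $\rho(P^t,Q^t)\gtrsim(1+\sqrt{tL})^{-1}$ for $t\notin\Z$.

\item[Example 4: Large intensities.]
Now let $S$ be the measure with $\hat S=s^L$. Then $\norm S=1$, $S(\R)=0$ and $S(\{0\})=1/c_L$. Define $\nu_\pm$ as in Example~3, discarding the mass at zero. These measures have mass at most $2L+1$, and
\[
\sup_x|N_{\nu_+}(x)-N_{\nu_-}(x)|=\norm S_K\ge\frac1{4\sqrt L}.
\]
The characteristic functions of $e(\nu_\pm)$ differ by at most $e^{-4Ls}s^L\le|u|(4e)^{1-L}$. So \eqref{EqTsar} gives $\rho(e(\nu_+),e(\nu_-))\lesssim(4e)^{-L}$.
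\end{description}

Take $L=\lceil\log(1/\eps)\rceil$ in Example~3, and $F=P^{1/n}$, $G=Q^{1/n}$ in Examples~1 and~3. We arrive at the following statement.

\begin{proposition}\label{PropLower}
The lower bounds in Theorem~\ref{ThmMain} and Corollary~\ref{CorID} hold. The constant in \eqref{EqLip} must grow exponentially in $\lambda$.
\end{proposition}

\subsection{Extensions and perspectives}

For laws on $\R^d$, replace $\rho$ by the supremum of $|F(A)-G(A)|$ over half-spaces $A$. Projecting on lines shows that the upper bounds of Theorem~\ref{ThmMain} and Corollary~\ref{CorID} remain true, with constants independent of $d$.

The bounds also apply to several partial sums at once. Let $0=m_0<m_1<\dots<m_k$. Exchanging one block of increments at a time shows that the joint distribution functions of the two random walks at times $m_1,\dots,m_k$ differ by at most $\sum_j\omega_{m_j-m_{j-1},n}(\eps)$. Thus merging of the $n$-th sums in the uniform metric implies merging of the finite-dimensional distributions on the time scale $n$.

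We do not know the corresponding modulus for rectangles or convex sets in $\R^d$, since Proposition~\ref{PropArea} below uses the order of the line. We have not tried to optimise the absolute constants or the power of $\eps$ in Theorem~\ref{ThmMerge}(b), and we do not treat summands with different laws.

\section{Proofs}\label{SecProof}

We measure Fourier transforms by their largest average over a symmetric interval:
\[
\beta(\mu)=\sup_{T>0}\frac1{2T}\int_{-T}^T|\hat\mu(u)|\,du,\qquad
\En(\mu)=\beta(\mu^2)=\sup_{T>0}\frac1{2T}\int_{-T}^T|\hat\mu(u)|^2\,du .
\]
A symmetric probability density $k$ that decreases on $(0,\infty)$ is a mixture of symmetric uniform densities. Hence
\begin{equation}\label{EqMix}
\int|\hat\mu|\,k\le\beta(\mu),\qquad\int|\hat\mu|^2k\le\En(\mu).
\end{equation}
We shall use the windows $w_{v,T}(u)=(2T)^{-1}e^{-|u-v|/T}$. The uniform density on $[v-T,v+T]$ is at most $e\,w_{v,T}$. Furthermore,
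\[
\int|\hat\mu|^2w_{0,T}=\iint\frac{\mu(dx)\,\bar\mu(dy)}{1+T^2(x-y)^2}\le2\norm\mu_K\norm\mu,
\]
by integration by parts in $x$. It follows that
\begin{equation}\label{EqEnergy}
\En(\mu)\le2e\norm\mu\,\norm\mu_K .
\end{equation}

\subsection{The branch of the logarithm}

A continuous integer-valued function on $\R$ is constant. The next lemma is an averaged form of this fact. It is related to the idempotent theorem of Cohen (1960) and to the approximate intermediate value theorems of Green and Konyagin (2009) and Sanders (2007). The idea of collecting a fixed amount of total variation from each of many dyadic levels comes from that line of work. On the real line the levels can be selected by continuity of translation.

\begin{lemma}\label{LemInteger}
Let $f=\hat\mu$ with $\norm\mu\le M$ and $M\ge1$. For every window $w=w_{v,T}$,
\[
\min_{k\in\Z}\int|f-k|^2w\le e^{CM}\int\dist(f,\Z)^2\,w .
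\]
\end{lemma}

\begin{proof}
Modulating and dilating $\mu$, we may assume $w(u)=e^{-|u|}/2$. Then $w(u+s)\le e^{|s|}w(u)$. Let $g(u)$ be a measurable choice of an integer nearest to $f(u)$, and put $\eta=\int|f-g|^2w$. Choose an integer $k$ minimising $\int|g-k|w$ and subtract it from both $f$ and $g$. This does not change their increments, and now $|g|\le3M$. With $a=\int|g|w$ we have $\int|f|^2w\le2\eta+6Ma$. It therefore suffices to show $a\le e^{CM}\eta$, and we may assume $a>0$.

\emph{Step 1: a Poincar\'e inequality.} For $s\ge0$ let
\[
\ell(s)=\int|g(u+s)-g(u)|\,w(u)\,du,\qquad q(s)=\int|g(u+s)-g(u)|^2w(u)\,du .
\]
As $g$ is integer-valued, $\ell\le q$. By the choice of $k$, $a\le\int|g-g(y)|w$ for every $y$. Average this over $y\in[0,1]$ and join each $u$ to $[0,1)$ by unit steps. With $d_i=\int_i^{i+1}|g(u+1)-g(u)|\,du$ we obtain
\[
a\lesssim\int_0^1\!\!\int_0^1|g(y')-g(y)|\,dy\,dy'+\sum_{j\in\Z}e^{-|j|}\sum_{|i|\le|j|}d_i
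\lesssim\int_0^1\ell(s)\,ds+\ell(1).
\]
Let $0<\sigma\le1$. Splitting a shift $s\le1$ into $N=\lceil1/\sigma\rceil$ equal steps gives $\ell(s)\le eN\ell(s/N)$. Thus, for an absolute constant $C_1$,
\begin{equation}\label{EqPoinc}
\sigma a\le C_1\sup_{0\le s\le\sigma}\ell(s),\qquad0<\sigma\le1 .
\end{equation}

The function $q$ is continuous, because $g$ is bounded and translation is continuous in $L^2_{\rm loc}$, and $q(0)=0$. For $j\ge0$ put $q_j=2^{-j}a/C_1$ and let $s_j$ be the smallest $s$ with $q(s)=q_j$. By \eqref{EqPoinc} with $\sigma=1$, this point exists and lies in $(0,1]$. By \eqref{EqPoinc} with $\sigma=s_j$,
\begin{equation}\label{EqSj}
s_ja\le C_1q_j .
\end{equation}

\emph{Step 2: the test functions.} Define
\[
\gamma_\sigma(x)=\int g(u)w(u-\sigma)e^{iux}\,du,\qquad\Gamma(x)=\sup_{0\le\sigma\le1}|\gamma_\sigma(x)|,
\]
and, for $s,\sigma\in[0,1]$,
\[
\phi_{s,\sigma}(x)=\int\big(g(u+s)-g(u)\big)w(u-\sigma)e^{iux}\,du=e^{-isx}\gamma_{\sigma+s}(x)-\gamma_\sigma(x).
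\]
The first expression gives $|\phi_{s,\sigma}|\le e\,\ell(s)$. Since $|w'|=w$, we also have $|\gamma_{\sigma+s}-\gamma_\sigma|\le e^2sa$. The second expression therefore yields $|e^{isx}-1|\,|\gamma_\sigma(x)|\le e\,\ell(s)+e^2sa$. Together with \eqref{EqSj} this shows
\begin{equation}\label{EqTwo}
|e^{is_jx}-1|\,\Gamma(x)\lesssim q_j,\qquad|\phi_{s_j,0}(x)|\le\min\{q_j,2\Gamma(x)\}.
\end{equation}

\emph{Step 3: counting levels.} By Fubini's theorem,
\[
\int\big(f(u+s)-f(u)\big)\big(g(u+s)-g(u)\big)w(u)\,du=\int(e^{isx}-1)\phi_{s,0}(x)\,\mu(dx).
\]
For $s\le1$ the Cauchy--Schwarz inequality shows that the left side differs from $q(s)$ by at most $(1+\sqrt e)\sqrt{\eta q(s)}\le3\sqrt{\eta q(s)}$. If $q_j\ge36\eta$, it follows from \eqref{EqTwo} that
\[
\frac12\le\int\frac{|e^{is_jx}-1|\,|\phi_{s_j,0}(x)|}{q_j}\,|\mu|(dx)
\lesssim\int_{\{\Gamma>0\}}\min\Big\{\frac{q_j}{\Gamma(x)},\frac{\Gamma(x)}{q_j}\Big\}\,|\mu|(dx).
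\]
For each $x$ the last integrand has sum at most $4$ over $j$. Hence at most $CM$ indices satisfy $q_j\ge36\eta$, and so $a\le e^{CM}\eta$.
\end{proof}

\begin{lemma}\label{LemLog}
Let $H,W\in\M$ with $H(\R)=0$, $\norm H\le M$ and $M\ge1$.
\begin{enumerate}
\item[(a)] If $W=e^H-\delta_0$, then $\En(H)\le e^{CM}\En(W)$.
\item[(b)] If $\tau>0$ and $\hat W=e^{\hat H}-1$ on $[-2/\tau,2/\tau]$, then
\[
\sup_{0<T\le1/\tau}\frac1{2T}\int_{-T}^T|\hat H|^2\le e^{CM}\En(W)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f=\hat H/(2\pi i)$, so that $f(0)=0$ and $|f|\le M$. On the strip $|\operatorname{Im}z|\le\pi$ we have $|e^z-1|\gtrsim\min\{1,|z|\}$. Hence
\begin{equation}\label{EqDist}
\dist(f,\Z)\lesssim M\,|e^{\hat H}-1| .
\end{equation}

Let $\mathcal S$ be a connected set of parameters $(v,T)$ that contains $(0,T)$ for all small $T$. We claim that
\begin{equation}\label{EqConn}
\sup_{\mathcal S}\int|f|^2w_{v,T}\le e^{CM}\sup_{\mathcal S}\int\dist(f,\Z)^2w_{v,T}.
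\end{equation}
Lemma~\ref{LemInteger} provides integers $k(v,T)$ with $\int|f-k(v,T)|^2w_{v,T}\le\eta_1$, where $\eta_1$ has the form of the right side of \eqref{EqConn}. If $\eta_1\ge1/16$, the claim follows from $|f|\le M$. Otherwise the continuous function $(v,T)\mapsto\int fw_{v,T}$ stays within $1/4$ of $k(v,T)$. So $k$ is constant on $\mathcal S$. Letting $T\to0$ at $v=0$ shows that $k=0$, which proves the claim.

Part (a) follows from \eqref{EqMix}, \eqref{EqDist} and \eqref{EqConn} with $\mathcal S=\{0\}\times(0,\infty)$.

For (b) we rescale to $\tau=1$. The assertion is trivial if $\En(W)\ge1$. Otherwise fix $\eta\in(\En(W),1)$ and put
\[
R=\eta^{-1/2},\qquad\mathcal S=\big(\{0\}\times(0,1/R]\big)\cup\big([-1,1]\times\{1/R\}\big).
\]
Each window in $\mathcal S$ has mass at most $e^{-R}\le1/R$ outside $[-2,2]$. Moreover $w_{v,1/R}\le eR\,w_{0,1}$ for $|v|\le1$. By \eqref{EqMix} and \eqref{EqDist}, on $\mathcal S$,
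\[
\int\dist(f,\Z)^2w_{v,T}\lesssim M^2(R\eta+1/R)=2M^2\sqrt\eta .
\]
Now \eqref{EqConn} gives $\int|f|^2w_{v,T}\le e^{CM}\sqrt\eta$ on $\mathcal S$. This bounds the required averages for $T\le1/R$. For $1/R<T\le1$, cover $[-T,T]$ by $O(TR)$ intervals $[v-1/R,v+1/R]$ with $|v|\le1$ and add the bounds. Finally let $\eta\downarrow\En(W)$.
\end{proof}

\subsection{From Fourier averages to the Kolmogorov norm}

The distribution function of a convolution is essentially the signed area enclosed by a planar curve. The next result bounds this area by the length of the curve times a mean oscillation. It was suggested by the degree theory of Brezis and Nirenberg (1995), but the proof is direct.

\begin{proposition}\label{PropArea}
For every $\mu\in\M$ we have $\norm{\mu^2}_K\lesssim\norm\mu\,\beta(\mu)$. In particular,
\begin{equation}\label{EqFourth}
\norm{H^4}_K\lesssim\norm H^2\,\En(H),\qquad H\in\M .
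\end{equation}
\end{proposition}

\begin{proof}
Assume $\mu\ne0$ and write $\beta=\beta(\mu)$, so that $|\mu(\R)|\le\beta\le\norm\mu$ and $\beta>0$. By right continuity it suffices to bound $\mu^2((-\infty,x])$ when $x$ is not an atom of $|\mu|^2$. Let $\nu$ be the image of $\mu$ under $y\mapsto x-y$. Then $\beta(\nu)=\beta$ and
\[
\mu^2((-\infty,x])=\tfrac12\big(\mu(\R)^2+B\big),\qquad B=\iint\sgn(z-y)\,\mu(dy)\nu(dz).
\]
We have to show that $|B|\lesssim\beta\norm\mu$.

\emph{Step 1: decomposition.} Choose a smooth $\chi\ge0$, supported in $[-1,1]$, with $\sum_{k\in\Z}\chi(\cdot-k)=1$. Choose a smooth odd $\Psi$, non-negative on $(0,\infty)$ and supported in $\{1/2\le|y|\le2\}$, with $\sum_r\Psi(y/r)=\sgn y$. Here and below $r$ runs through the integer powers of $2$. Put
\[
\theta_{r,k}(y,z)=\chi(y/r-k)\,\Psi((z-y)/r),\qquad B_{r,k}=\iint\theta_{r,k}\,d\mu\,d\nu .
\]
Then $\sum_{r,k}|\theta_{r,k}|\le1$ and $B=\sum_{r,k}B_{r,k}$. Where $\theta_{r,k}\neq0$, both $y$ and $z$ lie within $3r$ of $kr$, and $r/2\le|z-y|\le2r$.

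Each $\theta_{r,k}$ is a translate and dilate of the smooth compactly supported function $\theta_{1,0}$. The Fourier transform of $\theta_{1,0}$ is $O((1+\xi^2)^{-1}(1+\zeta^2)^{-1})$, and those of its sections are uniformly $O((1+\xi^2)^{-1})$. Fourier inversion and \eqref{EqMix} therefore give, uniformly in all variables,
\begin{equation}\label{EqBumps}
|B_{r,k}|\lesssim\beta^2,\qquad
\Big|\int\theta_{r,k}(y,z)\,\nu(dz)\Big|\lesssim\beta,\qquad
\Big|\int\theta_{r,k}(y,z)\,\mu(dy)\Big|\lesssim\beta .
\end{equation}

Let $\kappa=|\mu|+|\nu|$. Let $Y$ consist of the quantiles $\inf\{y:\kappa((-\infty,y])\ge i\beta\}$, for the integers $i\ge1$ with $i\beta<2\norm\mu$. Then $1\le\#Y\le2\norm\mu/\beta$, and every open interval that misses $Y$ has $\kappa$-measure at most $\beta$. Call the pair $(r,k)$ \emph{branching} if $Y\cap[(k-4)r,(k+4)r]$ contains two points at distance at least $r/4$.

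\emph{Step 2: branching pairs.} Let $N(r)$ be the largest size of a subset of $Y$ with mutual distances at least $r$. Let $b(r)$ be the number of $k$ for which $(r,k)$ is branching. At least $b(r)/11$ of these $k$ lie in one residue class modulo $11$, and their intervals $[(k-5)r,(k+5)r]$ are disjoint.

Take a $16r$-separated subset of $Y$ of size $N(16r)$. It has at most one point in each of these intervals. In each interval remove that point, if there is one, and insert the two points provided by the definition of branching. The new set is $r/4$-separated. Hence
\[
b(r)\le11\big(N(r/4)-N(16r)\big).
\]
The sum over $r$ telescopes and gives $\sum_rb(r)\le66\,\#Y$. By \eqref{EqBumps}, the branching pairs contribute $O(\beta^2\,\#Y)=O(\beta\norm\mu)$ to $B$.

\emph{Step 3: the other pairs.} Put $d(y)=\dist(y,Y)$ and $\Lambda_r=\{d>r/8\}$. Suppose that $(r,k)$ is not branching and $\theta_{r,k}(y,z)\ne0$. Then $y$ or $z$ belongs to $\Lambda_r$, since otherwise their nearest points in $Y$ would make the pair branching. We may thus insert the factor
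\[
\mathbf 1_{\Lambda_r}(y)+\mathbf 1_{\Lambda_r}(z)-\mathbf 1_{\Lambda_r}(y)\mathbf 1_{\Lambda_r}(z)
\]
in $B_{r,k}$. So these pairs contribute at most $\int S_1\,d|\mu|+\int S_2\,d|\nu|$, where
\begin{align*}
S_1(y)&=\sum_{r<8d(y)}\sum_k\Big(\Big|\int\theta_{r,k}(y,z)\,\nu(dz)\Big|+\int_{\Lambda_r}|\theta_{r,k}(y,z)|\,\kappa(dz)\Big),\\
S_2(z)&=\sum_{r<8d(z)}\sum_k\Big|\int\theta_{r,k}(y,z)\,\mu(dy)\Big| .
\end{align*}

Consider $S_1(y)$. The scales with $2r<d(y)$ only involve points $z$ with $|z-y|<d(y)$. This interval misses $Y$ and $\sum|\theta_{r,k}|\le1$, so these scales contribute at most $2\beta$ altogether. At most four scales remain, each with a bounded number of non-zero terms. For these the first integral is $O(\beta)$ by \eqref{EqBumps}. The second is at most $\kappa(\Lambda_r\cap[y-2r,y+2r])$. This set is covered by a bounded number of open intervals of radius $r/8$ centred in $\Lambda_r$, and all of them miss $Y$. So the second integral is also $O(\beta)$.

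Hence $S_1\lesssim\beta$. The same argument gives $S_2\lesssim\beta$, and thus $|B|\lesssim\beta\norm\mu$. Taking $\mu=H^2$ yields \eqref{EqFourth}.
\end{proof}

\subsection{Inverting the exponential}

Comparison of Taylor series shows that
\begin{equation}\label{EqAlg}
z=(e^z-1)\,h_1(z)+z^4h_2(z),\qquad h_1(z)=1-\frac z2+\frac{z^2}{12},
\end{equation}
where $h_2$ is entire and its $j$-th Taylor coefficient is $O(1/j!)$. In particular $\norm{h_1(H)}+\norm{h_2(H)}\lesssim e^{\norm H}$ for $H\in\M$.

\begin{proof}[Proof of Theorem~\ref{ThmLip}]
Let $W=e^H-\delta_0$, so that $\norm W\le e^M$. By \eqref{EqFourth}, Lemma~\ref{LemLog}(a) and \eqref{EqEnergy},
\[
\norm{H^4}_K\lesssim M^2\En(H)\le e^{CM}\En(W)\le e^{CM}\norm W_K .
\]
By \eqref{EqAlg} we have $H=Wh_1(H)+H^4h_2(H)$, and \eqref{EqModule} gives the first assertion.

For \eqref{EqLip} take $H=\nu-\nu'-(\nu(\R)-\nu'(\R))\delta_0$. Then $\norm H\le4\lambda$ and $\norm H_K=\sup_x|N_\nu(x)-N_{\nu'}(x)|$. Moreover $W=(e(\nu)-e(\nu'))\exp(\nu'(\R)\delta_0-\nu')$, and the last factor has norm at most $e^{2\lambda}$.
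\end{proof}

For general laws a logarithm is only available on a frequency band, and it contains a drift that is not bounded a priori. Fix a Schwartz function $X$ with $\hat X=1$ on $[-2,2]$, and put $X_\sigma(x)=\sigma^{-1}X(x/\sigma)$. We identify integrable functions with measures.

\begin{proposition}\label{PropLocal}
Let $\tau>0$, $M\ge1$ and $a,a'\in\R$. Let $A,A'\in\M$ have total mass zero and norm at most $M$. Suppose that the probability laws $P,Q$ satisfy
\[
\hat P(u)=e^{iua+\hat A(u)},\qquad\hat Q(u)=e^{iua'+\hat A'(u)},\qquad|u|\le2/\tau ,
\]
where $\hat A'$ denotes the Fourier transform of $A'$. If $\rho(P,Q)\le\eps\le e^{-C_2M}$, with a suitable absolute constant $C_2$, then there is $H\in\M$ such that
\[
\hat H(u)=iu(a-a')+\hat A(u)-\hat A'(u)\quad\text{for }|u|\le2/\tau,
\]
and such that $\norm H\lesssim M$ and $\norm{U_\tau H}_K\le e^{CM}\sqrt\eps$.
\end{proposition}

\begin{proof}
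Put $b=a-a'$, $\sigma=\max\{\tau,|b|/(6M)\}$ and
\[
H=A-A'-b\,\frac{d}{dx}X_\sigma,\qquad W=(P-Q)\,\delta_{-a'}\,e^{-A'}.
\]
Then $H(\R)=0$ and $\norm H\le2M+C|b|/\sigma\lesssim M$. For $|u|\le2/\sigma$ we have $\hat H=iub+\hat A-\hat A'$ and $\hat W=e^{\hat H}-1$. Also $\norm W\le2e^M$ and $\norm W_K\le e^M\eps$. By \eqref{EqEnergy} and Lemma~\ref{LemLog}(b),
\begin{equation}\label{EqBand}
\frac1{2T}\int_{-T}^T|\hat H|^2\le e^{CM}\sqrt\eps,\qquad0<T\le1/\sigma .
\end{equation}

Suppose that $\sigma>\tau$. Then $|b|=6M\sigma$, so $|\hat H(u)|\ge3M-2M\ge1$ for $1/(2\sigma)\le|u|\le1/\sigma$. The left side of \eqref{EqBand} at $T=1/\sigma$ is then at least $1/2$. This is impossible if $C_2$ is large enough. Hence $\sigma=\tau$.

Since $\hat J_\tau$ is bounded by one and vanishes outside $[-1/\tau,1/\tau]$, \eqref{EqBand} gives $\En(J_\tau H)\le e^{CM}\sqrt\eps$. By \eqref{EqAlg},
\[
U_\tau H=U_\tau Wh_1(H)+(J_\tau H)^4h_2(H),
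\]
because the two Fourier transforms agree on $[-1/\tau,1/\tau]$ and vanish elsewhere. We bound the first term by \eqref{EqModule}, and the second by \eqref{EqModule} and \eqref{EqFourth}.
\end{proof}

\subsection{Arbitrary summands}

Every law has a logarithm of the required form at a scale where its dispersion is small. The truncation and centring in the next proof are the usual ones in the theory of uniform limit theorems, see Arak and Zaitsev (1988).

\begin{lemma}\label{LemRep}
There is an absolute constant $c_0>0$ with the following property. If $\tau>0$ and $D_F(\tau)\le p\le c_0$, then
\[
\hat F(u)=e^{iua+\hat A(u)},\qquad|u|\le2/\tau,
\]
for some $a\in\R$ and some $A\in\M$ with $A(\R)=0$ and $\norm A\lesssim p$.
\end{lemma}

\begin{proof}
Rescale to $\tau=1$. There is a point $y$ with $\int\min\{1,(x-y)^2\}F(dx)\le p$, and after a translation we may take $y=0$. Put $a=\int_{|x|\le1}x\,F(dx)$. Then $a^2\le p\le1$ and
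\[
F(|x|>1)\le p,\qquad\Big|\int_{|x|\le1}(x-a)F(dx)\Big|=|a|\,F(|x|>1)\le p,\qquad\int_{|x|\le1}(x-a)^2F(dx)\le4p .
\]
The measure $V=(F\delta_{-a}-\delta_0)X$ has density $\int\big(X(\cdot-x+a)-X\big)F(dx)$. For $|x|>1$ we bound the integrand in $L^1$ by $2\norm X_{L^1}$. For $|x|\le1$ we use $\norm{X(\cdot-h)-X+hX'}_{L^1}\lesssim h^2$ with $h=x-a$. The three bounds above then give $\norm V\lesssim p$.

For small $c_0$ we have $\norm V\le1/2$, so $A=\sum_{j\ge1}(-1)^{j+1}V^j/j$ converges and $\norm A\lesssim p$. Finally $A(\R)=0$, and $e^{\hat A}=1+\hat V=e^{-iua}\hat F$ on $[-2,2]$.
\end{proof}

\begin{proposition}\label{PropKey}
Let $0<p\le c_0$ and $M=\max\{1,np\}$. If $\rho(F^n,G^n)\le\eps\le e^{-C_3M}$, with a suitable absolute constant $C_3$, then for all integers $0\le r\le n$
\[
\norm{U_{\tau(p)}(F^r-G^r)}_K\le\frac rn\,e^{CM}\sqrt\eps .
\]
\end{proposition}

\begin{proof}
Let $\tau>0$ satisfy $D(\tau)\le p$. Apply Lemma~\ref{LemRep} to $F$ and $G$, and then Proposition~\ref{PropLocal} to $P=F^n$ and $Q=G^n$, with $CM$ in place of $M$. We obtain $H$ with $\norm H\lesssim M$ and $\norm{U_\tau H}_K\le e^{CM}\sqrt\eps$. By the formula for $\hat H$, we have $\hat F=\hat Ge^{\hat H/n}$ on $[-2/\tau,2/\tau]$. Consequently
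\[
U_\tau(F^r-G^r)=U_\tau H\,G^r\sum_{j\ge1}\Big(\frac rn\Big)^j\frac{H^{j-1}}{j!}.
\]
The sum has norm at most $(r/n)e^{\norm H}$, and \eqref{EqModule} gives the bound at scale $\tau$.

If $\tau(p)>0$, take $\tau=\tau(p)$. If $\tau(p)=0$, every $\tau>0$ is admissible and we let $\tau\downarrow0$. The smoothed distribution functions converge at all continuity points, so the bound passes to the limit.
\end{proof}

It remains to remove the smoothing. Write $\mathcal Q(P,\tau)=\sup_xP([x,x+\tau])$ for the concentration function. We use the inequality of Esseen (1968), see also Petrov (1975), Chapter III: for every law $F$, every $m\ge1$ and every $\tau>0$,
\begin{equation}\label{EqEsseen}
\mathcal Q(F^m,\tau)\lesssim\big(mD_F(\tau)\big)^{-1/2}.
\end{equation}

\begin{lemma}\label{LemSmooth}
For all laws $F,G$, all $m\ge1$ and all $p>0$,
\[
\rho(F^m,G^m)\le2\norm{U_{\tau(p)}(F^m-G^m)}_K+C(mp)^{-1/2}.
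\]
\end{lemma}

\begin{proof}
There is nothing to prove if $\tau(p)=0$. Otherwise put $\tau=\tau(p)$. By continuity $D(\tau)=p$, and by symmetry we may assume $D_G(\tau)=p$. Fix $h$ with $U_1([-h,h])\ge3/4$. By \eqref{EqEsseen},
\[
q:=\mathcal Q(G^m,2h\tau)\le(2h+1)\,\mathcal Q(G^m,\tau)\lesssim(mp)^{-1/2}.
\]
Let $\Phi$ be the distribution function of $F^m-G^m$, and let $\delta=\sup|\Phi|$. If $\Phi(x)\ge0$, then $\Phi\ge\Phi(x)-q$ on $[x,x+2h\tau]$. So the convolution of $\Phi$ with $U_\tau$ is at least $\frac34\Phi(x)-q-\frac14\delta$ at the point $x+h\tau$. If $\Phi(x)<0$, the symmetric argument applies on $[x-2h\tau,x]$. Taking the supremum over $x$ gives $\frac12\delta-q\le\norm{U_\tau(F^m-G^m)}_K$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The lower bounds are contained in Proposition~\ref{PropLower}. Let $\rho(F^n,G^n)\le\eps$. Telescoping and \eqref{EqModule} give $\rho(F^{kn},G^{kn})\le k\eps$, which settles the case of integer $t$.

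In the other case we may assume $\eps>0$, since $\eps=0$ follows by letting $\eps\downarrow0$. Put $L=\log(1/\eps)$. The product of $t\eps$ and the square of $(tL)^{-1/2}$ is $\eps/L$. Hence
\begin{equation}\label{EqAbsorb}
t\eps+(tL)^{-1/2}\ge(\eps/L)^{1/3}\gtrsim\eps^{2/5}.
\end{equation}
In particular the upper bound is trivial when $L$ is below any fixed constant.

Let $p=c\min\{1,L/n\}$, so that $M=\max\{1,np\}\le\max\{1,cL\}$. If $c$ is a small absolute constant and $L$ is large, then Proposition~\ref{PropKey} applies and its bound is at most $\eps^{2/5}$. Write $m=kn+r$ with $0\le r<n$. Then
\[
F^m-G^m=(F^{kn}-G^{kn})F^r+G^{kn}(F^r-G^r),
\]
and therefore $\norm{U_{\tau(p)}(F^m-G^m)}_K\le t\eps+\eps^{2/5}$. Since $(mp)^{-1/2}\lesssim m^{-1/2}+(tL)^{-1/2}$, Lemma~\ref{LemSmooth} gives
\[
\rho(F^m,G^m)\lesssim t\eps+\eps^{2/5}+m^{-1/2}+(tL)^{-1/2}.
\]
By \eqref{EqAbsorb} the term $\eps^{2/5}$ can be dropped.
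\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorID}]
Apply Theorem~\ref{ThmMain} to $F=P^{1/n}$, $G=Q^{1/n}$ and $m=\lceil tn\rceil$, and let $n\to\infty$. Then $F^m\to P^t$ and $G^m\to Q^t$ weakly, and $\rho$ is lower semicontinuous under weak convergence. This proves the upper bound. The lower bound is in Proposition~\ref{PropLower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMerge}]
Take $p=\lambda/n$ and $c=c_0$. Telescoping gives $\norm{U_{\tau(p)}(F^n-G^n)}_K\le\Delta_n(F,G;\lambda)$, so (a) is Lemma~\ref{LemSmooth} with $m=n$. Part (b) is Proposition~\ref{PropKey} with $r=1$ and $M=\lambda$.

If $\rho(F_n^n,G_n^n)\to0$, then (b) applies for each fixed $\lambda$ and all large $n$, so $\Delta_n(F_n,G_n;\lambda)\to0$. Conversely, if the latter holds for every $\lambda\ge1$, then (a) gives $\limsup_n\rho(F_n^n,G_n^n)\le C\lambda^{-1/2}$, and we let $\lambda\to\infty$.
\end{proof}

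\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arak, T.~V. and Zaitsev, A.~Yu. (1988). Uniform limit theorems for sums of independent random variables. \emph{Proc. Steklov Inst. Math.} 174.

Belomestny, D.~V. (2002). On the problem of reconstructing a summands distribution by their sum. \emph{Theory Probab. Appl.} 46, 336--341.

Belomestny, D., Morozova, E. and Panov, V. (2024). Decompounding under general mixing distributions. arXiv:2405.05419.

Brezis, H. and Nirenberg, L. (1995). Degree theory and BMO. Part I: Compact manifolds without boundaries. \emph{Selecta Math.} 1, 197--263.

Buchmann, B. and Gr\"ubel, R. (2003). Decompounding: an estimation problem for Poisson random sums. \emph{Ann. Statist.} 31, 1054--1074.

Coca, A.~J. (2018). Efficient nonparametric inference for discretely observed compound Poisson processes. \emph{Probab. Theory Related Fields} 170, 475--523.

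Cohen, P.~J. (1960). On a conjecture of Littlewood and idempotent measures. \emph{Amer. J. Math.} 82, 191--212.

Davydov, Yu. and Rotar, V. (2007). On a non-classical invariance principle. arXiv:math/0702085.

Esseen, C.-G. (1968). On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9, 290--308.

Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.

Gnedenko, B.~V. and Kolmogorov, A.~N. (1954). \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley.

Green, B. and Konyagin, S. (2009). On the Littlewood problem modulo a prime. \emph{Canad. J. Math.} 61, 141--164.

Petrov, V.~V. (1975). \emph{Sums of Independent Random Variables}. Springer.

Prokhorov, A.~V. and Ushakov, N.~G. (2002). On the problem of reconstructing a summands distribution by the distribution of their sum. \emph{Theory Probab. Appl.} 46, 420--430.

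Sanders, T. (2007). The Littlewood--Gowers problem. \emph{J. Anal. Math.} 101, 123--162.

Skorokhod, A.~V. (1957). Limit theorems for stochastic processes with independent increments. \emph{Theory Probab. Appl.} 2, 138--171.

Zolotarev, V.~M. (1965). On the closeness of the distributions of the two sums of independent random variables. \emph{Teor. Veroyatnost. i Primenen.} 10, 519--526.

\endgroup
\end{document}
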